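\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\Law}{\mathcal L}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Erg}{\mathrm{Erg}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}

\begin{document}

\title[On the Jewett--Krieger theorem]{On the Jewett--Krieger theorem, $\sigma$-compact boundaries, and the Poulsen simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
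Let $K$ be a metrizable Choquet simplex, and let an aperiodic ergodic transformation be assigned to each extreme point of $K$. Downarowicz's realization problem asks when these data are the invariant measures of a topological dynamical system. We solve this problem for Cantor systems whenever the extreme boundary of $K$ is $\sigma$-compact, of any dimension: a minimal model exists exactly when the assignment is continuous on each of countably many closed sets covering the boundary.

This criterion is shown to fail on every other simplex. On the Poulsen simplex, not even a constant assignment can be realized: every system with this simplex has a continuum of pairwise non-isomorphic ergodic measures.
\end{abstract}

\maketitle

\section{Introduction}

The Jewett--Krieger theorem (\cite{Jewett}, \cite{Krieger}) provides every aperiodic ergodic transformation with a minimal, uniquely ergodic model on the Cantor set. On the other hand, every metrizable Choquet simplex $K$ is the simplex of invariant measures of some minimal Cantor system (\cite{D91}). Downarowicz posed the problem of prescribing both things at once (\cite{D06}, \cite{D08}; see \cite{DK} for a survey). An \emph{assignment} attaches an aperiodic ergodic transformation, up to isomorphism, to each point of the extreme boundary $\partial K$. One asks which assignments are realized by a topological system, and in particular by a minimal Cantor system.

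All assignments are realized if $\partial K$ is countable (\cite{KO}; see also \cite{D08}). The most general earlier theorem known to us is that of Downarowicz, Jin, Lusky, and Qiao (\cite{DJLQ}). It gives a zero-dimensional realization when $\partial K$ is a countable union of compact \emph{zero-dimensional} sets, on each of which the assignment comes from some topological system. In the other direction, there are restrictions arising from entropy (\cite{DS}). These do not affect constant assignments, so they leave open whether the Jewett--Krieger theorem holds with an arbitrary simplex in place of a single point.

In this paper we determine the assignments of minimal Cantor systems on all simplexes with $\sigma$-compact boundary, and we show that the last question has a negative answer. The relevant condition is the following.

\begin{defn}[Definition \ref{def-cont}]
An assignment $\Phi$ is \emph{continuous} on $E\subseteq\partial K$ if there are transformations $T_e\in\Phi(e)$ of the unit interval which depend continuously on $e\in E$ in the weak topology. It is \emph{piecewise continuous} if $\partial K$ is a countable union of relatively closed sets on each of which it is continuous.
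\end{defn}

No compatibility is required between the different pieces, and nothing is required at the non-extreme points of $K$. Even so, the condition is sufficient:

\begin{thm}[Theorem \ref{main}]\label{intro-main}
Assume that $\partial K$ is $\sigma$-compact. An assignment on $K$ is realized by a minimal Cantor system if, and only if, it is piecewise continuous. In particular, every constant assignment on $K$ is so realized.
\end{thm}

The idea which removes the restriction on dimension comes from the work of Elliott and Niu on the small boundary property (\cite{EN}). They combine finitely many perturbations of a function along an almost invariant partition of unity. On a Bauer simplex, extremality makes such a partition asymptotically independent of the perturbations (\cite[Lemma 4.3 and the proof of Theorem 3.5]{EN}). We apply the same device to generating partitions, with weights depending on a parameter (Lemma \ref{splice}). The number of overlapping local solutions then plays no role. The surrounding scheme, in which an affine embedding of $K$ is corrected on one piece after another, follows \cite{D08} and \cite{DJLQ}.

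The hypothesis on $K$ cannot be weakened:

\begin{thm}[Theorem \ref{sharp}]
If $\partial K$ is not $\sigma$-compact, then some piecewise continuous assignment on $K$ is realized by no topological system.
\end{thm}

For the Poulsen simplex, the non-trivial metrizable simplex with dense extreme points (\cite{LOS}), there is a stronger obstruction, which does not involve entropy.

\begin{thm}[cf.~Theorem \ref{poulsen} and Corollary \ref{poulsen-cor}]
If the simplex of invariant measures of a topological system has the Poulsen simplex as a closed face, then the system has a continuum of pairwise non-isomorphic ergodic measures. In particular, no constant assignment on the Poulsen simplex is realized.
\end{thm}

\section{Continuous assignments}

Throughout, a \emph{simplex} is a non-empty metrizable Choquet simplex. A \emph{system} $(X,T)$ is a homeomorphism of a compact metrizable space, and $\M(X,T)$ is its simplex of invariant probability measures.

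Let $m$ be Lebesgue measure on $\Omega=[0,1)$. Measurable subsets of $\Omega$ are taken modulo null sets, with the metric $m(A\triangle B)$. Denote by $\Aut$ the Polish group of invertible measure-preserving transformations of $\Omega$ with the weak topology, which is the topology of convergence in measure. It acts continuously on the measurable sets. Denote by $\Erg$ the set of its ergodic elements. For the standard facts of ergodic theory used below, see \cite{Glasner}.

\subsection{Continuous assignments}

\begin{defn}\label{def-cont}
An \emph{assignment} on a simplex $K$ is a map $\Phi$ from $\partial K$ to the isomorphism classes of elements of $\Erg$. A system $(X,T)$ \emph{realizes} $\Phi$ if there is an affine homeomorphism $\pi:K\to\M(X,T)$ such that $(X,T,\pi(e))$ is in the class $\Phi(e)$ for each $e\in\partial K$.

The assignment is \emph{continuous} on $E\subseteq\partial K$ if there is a continuous map $E\ni e\mapsto T_e\in\Erg$ with $T_e\in\Phi(e)$. It is \emph{piecewise continuous} if $\partial K$ is a countable union of relatively closed sets on each of which it is continuous.
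\end{defn}

\begin{lem}\label{quantile}
Let $(X,T)$ be a zero-dimensional system, and let $e\mapsto\mu_e$ be a continuous map from a metrizable space to the non-atomic ergodic measures of $(X,T)$. Then there is a continuous map $e\mapsto T_e\in\Erg$ with $T_e$ isomorphic to $(X,T,\mu_e)$.
\end{lem}

\begin{proof}
Regard $X$ as a closed subset of $[0,1]$. Let $F_e(x)=\mu_e([0,x])$, and let $Q_e(t)=\min\{x:F_e(x)\geq t\}\in X$ for $0<t<1$. Since $\mu_e$ has no atoms, $F_e$ is continuous, and $F_e$ and $Q_e$ are mutually inverse isomorphisms between $(X,\mu_e)$ and $(\Omega,m)$. Put $T_e=F_e\circ T\circ Q_e$. If $e_n\to e$, then $F_{e_n}\to F_e$ uniformly and $Q_{e_n}\to Q_e$ almost everywhere. Hence $T_{e_n}\to T_e$ almost everywhere.
\end{proof}

The next proposition is needed only to compare our theorem with earlier ones (Corollary \ref{pieces}).

\begin{prop}\label{sbp}
Let $E$ be compact and metrizable, and let $e\mapsto\mu_e$ be a continuous map from $E$ to the non-atomic ergodic measures of a system $(X,T)$. If $E$ is zero-dimensional, or if $(X,T)$ is minimal, then the conclusion of Lemma \ref{quantile} holds.
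\end{prop}

\begin{proof}
Suppose first that $X$ has a countable base $U_1,U_2,\dots$ with $\mu_e(\partial U_j)=0$ for all $e$ and $j$. This is the small boundary property of \cite[Definition 2.2]{EN}. The map $x\mapsto(1_{U_j}(T^nx))_{j,n}$ into $\{0,1\}^{\mathbb N\times\mathbb Z}$ is then injective, Borel, equivariant, and continuous $\mu_e$-almost everywhere for each $e$. So the image of $\mu_e$ is isomorphic to $\mu_e$ and depends continuously on $e$, and Lemma \ref{quantile} applies.

Assume that $E$ is zero-dimensional. Replace $(X,T,\mu_e)$ by $(X\times E,T\times\mathrm{id},\mu_e\times\delta_e)$. Let $f$ be a continuous real function on $X\times E$, and let $\eps>0$. For each $e$, there is $t\in(0,\eps)$ such that the closed set $f^{-1}(t)$ is null at $e$, and hence has measure less than $\eps$ at all nearby parameters. Therefore there is a locally constant function $t:E\to(0,\eps)$ such that the zero set of $f-t$ has measure less than $\eps$ at every parameter. The small boundary property follows from \cite[Theorem 2.9]{EN}.

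Assume that $(X,T)$ is minimal. It is infinite, so it is free and has the uniform Rokhlin property. Let $\Delta$ be the closed convex hull of the $\mu_e$; it is a closed face with compact extreme boundary. The proof of \cite[Theorem 4.6]{EN} obtains, from the uniform Rokhlin property alone, asymptotically invariant partitions of unity into $n$ parts of trace $1/n$. Since $\Delta$ is a face, it is ample with respect to them. By \cite[Theorems 4.4 and 3.5]{EN}, $(X,\Delta)$ has the small boundary property.
\end{proof}

\subsection{Symbolic processes}

Let $\Sigma=\{0,1\}^{\mathbb N\times\mathbb Z}$, where $\mathbb N=\{1,2,\dots\}$, with the shift in the second coordinate. Write $\M$ for its simplex of invariant measures. For an invariant signed measure $\nu$, put
$$\abs{\nu}_k=\sum_w\abs{\nu(w)}\quad\text{and}\quad\norm{\nu}=\sum_{k=1}^\infty2^{-k}\abs{\nu}_k,$$
where $w$ runs over the cylinders obtained by specifying a pattern on the window $\{1,\dots,k\}\times\{0,\dots,k-1\}$. The seminorms $\abs{\cdot}_k$ increase with $k$, and the norm induces the weak* topology on $\M$. Thus $\M$ is a compact convex subset of a Banach space.

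For $T\in\Aut$ and a sequence $\bA=(A_1,A_2,\dots)$ of measurable sets, call $(1_{A_j}(T^n\omega))_{j,n}\in\Sigma$ the \emph{name} of $\omega$. Denote its distribution by $\Law(T,\bA)\in\M$. This measure depends continuously on $(T,\bA)$, where sequences are given the product topology.

Fix sets $G_1,G_2,\dots$ such that each interval with rational endpoints occurs as $G_j$ for infinitely many odd $j$. Call $\bA$ \emph{admissible} if $A_j=G_j$ for all but finitely many odd $j$. Names then separate points, and so
\begin{equation}\label{generating}
\bA\text{ is admissible}\quad\Longrightarrow\quad\Law(T,\bA)\text{ is isomorphic to }T.
\end{equation}

The following lemma is the familiar painting of a Rokhlin tower.

\begin{lem}\label{paint}
Let $T\in\Erg$, $\nu\in\M$, and $\eps>0$. There is an admissible $\bA$ with $\norm{\Law(T,\bA)-\nu}<\eps$.
\end{lem}

\begin{proof}
Let $N\geq k$, and take a Rokhlin tower of height $N$ whose complement has measure less than $\delta$. Divide the base into pieces indexed by the patterns on $\{1,\dots,k\}\times\{0,\dots,N-1\}$, in the proportions given by $\nu$. Define $A_1,\dots,A_k$ so that the names of the points of each piece begin with its pattern, and put $A_j=G_j$ for $j>k$.

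Since $\nu$ is invariant, on each of the levels $0,\dots,N-k$ the name has the same distribution as $\nu$ in the $k$th window. Hence
$$\norm{\Law(T,\bA)-\nu}\leq2(\delta+k/N)+2^{1-k},$$
which is less than $\eps$ for suitable $k$, $N$, and $\delta$.
\end{proof}

We shall also need to prescribe the measures of the even-numbered sets exactly. For a measurable set $A$ and $s\in[0,1]$, put $A^s=A\cup[0,s)$ and $A^{-s}=A\setminus[0,s)$. These sets increase continuously from $\varnothing$ to $\Omega$. For $t\in[0,1]$, let $A[t]$ be the one of measure $t$. Then
\begin{equation}\label{adjust}
m(A\triangle A[t])=\abs{m(A)-t}\quad\text{and}\quad m(A[t]\triangle B[t'])\leq2m(A\triangle B)+\abs{t-t'}.
\end{equation}
Indeed, if $A[t]=A^s$, then $m(A^s\triangle B^s)\leq m(A\triangle B)$, and
$$m(B^s\triangle B[t'])=\abs{m(B^s)-t'}\leq m(A\triangle B)+\abs{t-t'}.$$

For $\nu\in\M$, write $p_j(\nu)=\nu(\{y:y_{2j,0}=1\})$.

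\begin{lem}\label{correct}
Let $T\in\Aut$ and $\nu\in\M$. Let $\bA'$ be obtained from $\bA$ by replacing each $A_{2j}$ with $A_{2j}[p_j(\nu)]$. Then
$$\norm{\Law(T,\bA')-\nu}\leq40\norm{\Law(T,\bA)-\nu}^{1/2}.$$
\end{lem}

\begin{proof}
Put $a_k=\abs{\Law(T,\bA)-\nu}_k\leq2$ and $\delta=\sum_k2^{-k}a_k\leq2$. By \eqref{adjust}, $m(A_j\triangle A_j')\leq a_k$ for $j\leq k$. So the two names agree on the $k$th window outside a set of measure at most $k^2a_k$. Since $\sum_k2^{-k}k^4=150$, the Cauchy--Schwarz inequality gives
\[
\norm{\Law(T,\bA')-\nu}\leq\delta+2\sum_k2^{-k}k^2a_k\leq\delta+2(300\,\delta)^{1/2}\leq40\,\delta^{1/2}.\qedhere
\]
\end{proof}

\section{Almost invariant partitions and the realization of assignments}

The purpose of this section is to prove the following theorem.

\begin{thm}\label{main}
Let $K$ be a simplex with $\partial K$ $\sigma$-compact, and let $\Phi$ be an assignment on $K$. The following conditions are equivalent:
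\begin{enumerate}
\item $\Phi$ is realized by a minimal Cantor system;
\item $\Phi$ is realized by a zero-dimensional system;
\item $\Phi$ is continuous on $\partial K$;
\item $\Phi$ is piecewise continuous.
\end{enumerate}
\end{thm}

Several lemmas come first. The first one provides almost invariant partitions with arbitrary weights, continuously in the transformation.

\begin{lem}\label{slow}
There are measurable functions $u_{T,r}:\Omega\to[0,1]$, for $T\in\Erg$ and $0<r<1$, such that
\begin{enumerate}
\item $u_{T,r}$ is uniformly distributed;
\item $m(\{u_{T,r}\circ T\neq u_{T,r}\})\leq r$;
\item $(T,r)\mapsto u_{T,r}$ is continuous for convergence in measure.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v(\omega)=T^n\omega$, where $n\geq0$ is the least integer with $T^n\omega\in[0,r)$. By ergodicity, $v$ is defined almost everywhere, and $v\circ T=v$ outside $[0,r)$. Each level set of $v$ lies in one orbit, so the distribution function $F$ of $v$ is continuous. Then $u_{T,r}=F\circ v$ satisfies (1) and (2).

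Let $(T_i,r_i)\to(T,r)$, and write $v_i$ and $F_i$ for the corresponding functions. Any subsequence has a further subsequence along which $T_i^n\omega\to T^n\omega$ for all $n$ and almost all $\omega$. Almost no orbit of $T$ contains $r$. So, along this subsequence, the entrance time of almost every $\omega$ is eventually equal to its entrance time for $(T,r)$. Thus $v_i\to v$ almost everywhere, and consequently $F_i\to F$ uniformly. This proves (3).
\end{proof}

The next lemma is where the argument of \cite{EN} enters.

\begin{lem}\label{splice}
Let $U$ be a separable metrizable space. Let $e\mapsto T_e\in\Erg$, $\pi:U\to\M$, and $\eps:U\to(0,\infty)$ be continuous. Then there is a continuous family of admissible sequences $\bA(e)$ such that
$$\norm{\Law(T_e,\bA(e))-\pi(e)}<\eps(e),\quad e\in U.$$
\end{lem}

\begin{proof}
By Lemma \ref{paint} and continuity, $U$ is covered by open sets on each of which a single admissible sequence gives an error less than $\eps(e)/2$. Hence there are a locally finite partition of unity $\lambda_1,\lambda_2,\dots$ and admissible sequences $\bB^1,\bB^2,\dots$ such that
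\begin{equation}\label{mixture}
\norm{\bar\pi(e)-\pi(e)}<\eps(e)/2,\quad\text{where}\quad\bar\pi(e)=\sum_i\lambda_i(e)\Law(T_e,\bB^i).
\end{equation}
Put $s_i=\lambda_1+\cdots+\lambda_i$ and $s_0=0$, and define
$$C_i(e,r)=\{s_{i-1}(e)\leq u_{T_e,r}<s_i(e)\},\qquad A_j(e,r)=\bigcup_i\big(C_i(e,r)\cap B^i_j\big).$$
By Lemma \ref{slow}, the sets $C_i(e,r)$ partition $\Omega$, have measures $\lambda_i(e)$, and vary continuously with $(e,r)$. Locally, only finitely many of them are non-empty. So $\bA(e,r)$ is admissible and continuous in $(e,r)$.

We claim that, for each $e_0\in U$,
\begin{equation}\label{independent}
\norm{\Law(T_e,\bA(e,r))-\bar\pi(e)}\to0\quad\text{as }(e,r)\to(e_0,0).
\end{equation}
It suffices to prove this on a single cylinder $w$, belonging to the $k$th window, say. Let $I$ be a finite set containing all indices $i$ with $\lambda_i(e)>0$ for some $e$ in a fixed neighbourhood of $e_0$, and take $e$ in this neighbourhood. Abbreviate $C_i(e,r)$ to $C_i$. Let $g_{i,e}$ be the indicator function of the set of points whose $(T_e,\bB^i)$-name lies in $w$.

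Outside a set of measure at most $kr$, the points $\omega,\dots,T_e^{k-1}\omega$ lie in the same $C_i$. Therefore
$$\Big|\Law(T_e,\bA(e,r))(w)-\sum_{i\in I}\int_{C_i}g_{i,e}\,dm\Big|\leq kr.$$
For $N\geq1$, put $g^N_{i,e}=\frac1N\sum_{n=0}^{N-1}g_{i,e}\circ T_e^n$. Since $m(C_i\triangle T_e^nC_i)\leq nr$, the integrals of $g_{i,e}$ and $g^N_{i,e}$ over $C_i$ differ by at most $Nr$. As $m(C_i)=\lambda_i(e)$, it follows that
$$\big|\Law(T_e,\bA(e,r))(w)-\bar\pi(e)(w)\big|\leq(k+N\abs{I})\,r+\sum_{i\in I}\Big\Vert g^N_{i,e}-\int g_{i,e}\,dm\Big\Vert_{L^1}.$$
For fixed $N$, the last sum is continuous in $e$. Its value at $e_0$ tends to $0$ as $N\to\infty$, because $T_{e_0}$ is ergodic. This proves \eqref{independent}.

Thus $U$ has an open cover $(V_\alpha)$, with numbers $r_\alpha\in(0,1)$, such that the norm in \eqref{independent} is less than $\eps(e)/2$ whenever $e\in V_\alpha$ and $r\leq r_\alpha$. Take a locally finite partition of unity $(\rho_\alpha)$ subordinate to this cover, and put $r(e)=\sum_\alpha\rho_\alpha(e)r_\alpha$. For each $e$ there is $\alpha$ with $e\in V_\alpha$ and $r(e)\leq r_\alpha$. By \eqref{mixture}, the family $\bA(e)=\bA(e,r(e))$ has the required property.
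\end{proof}

We turn to the convex geometry.

\begin{lem}\label{face}
Let $\pi:K\to L$ be a continuous affine map of simplexes with $\pi(\partial K)\subseteq\partial L$. Then $\pi(K)$ is a closed face of $L$.
\end{lem}

\begin{proof}
Let $P$ be the probability measure on $\partial K$ representing $\xi\in K$. Then $\pi_*P$ is the unique probability measure on $\partial L$ representing $\pi(\xi)$. Suppose that $\pi(\xi)$ is a proper convex combination of $\eta$ and $\eta'$. By uniqueness, $\pi_*P$ is the same combination of their representing measures. These measures are therefore carried by the compact convex set $\pi(K)$, and so $\eta,\eta'\in\pi(K)$.
\end{proof}

Fix continuous affine functions $f_j:K\to[0,1]$, $j\in\mathbb N$, which separate points, and put
$$\mathcal P(\xi)=\{\nu\in\M:p_j(\nu)=f_j(\xi)\text{ for all }j\},\quad\xi\in K.$$
Call a continuous affine map $\pi:K\to\M$ a \emph{selection} if $\pi(\xi)\in\mathcal P(\xi)$ for all $\xi$. Every selection is injective.

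We use Lazar's theorem (\cite[Theorem 3.1]{Lazar}) in the following form. Let $\psi$ be a lower semicontinuous map from a simplex to the non-empty closed convex subsets of a Banach space, and assume that the graph of $\psi$ is convex. Then there is a continuous affine map $\pi$ with $\pi(\xi)\in\psi(\xi)$ for all $\xi$.

\begin{lem}\label{extend}
Selections exist. Moreover, let $\pi$ be a selection, let $D\subseteq\partial K$ be compact, and let $\eps>0$. Let $e\mapsto\nu_e\in\mathcal P(e)$ be continuous on $D$, with $\norm{\nu_e-\pi(e)}\leq\eps$. Then there is a selection $\pi'$ such that
$$\pi'(e)=\nu_e\quad(e\in D)\qquad\text{and}\qquad\norm{\pi'(\xi)-\pi(\xi)}\leq2\eps\quad(\xi\in K).$$
\end{lem}

\begin{proof}
The sets $\mathcal P(\xi)$ are compact, convex, and non-empty (they contain product measures). The graph of $\mathcal P$ is convex.

To see that $\mathcal P$ is lower semicontinuous, let $\nu\in\mathcal P(\xi)$ and $\xi'\in K$, and take a random point of $\Sigma$ with distribution $\nu$. If $f_j(\xi')>f_j(\xi)$, change each $0$ in row $2j$ to $1$, independently, with probability $(f_j(\xi')-f_j(\xi))/(1-f_j(\xi))$. If $f_j(\xi')<f_j(\xi)$, proceed symmetrically. The resulting distribution lies in $\mathcal P(\xi')$. It tends to $\nu$ as $\xi'\to\xi$, since each entry of row $2j$ is changed with probability $\abs{f_j(\xi')-f_j(\xi)}$. By Lazar's theorem, selections exist.

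The barycentre map identifies the probability measures on $D$ with a subset $F$ of $K$, which is a closed face by Lemma \ref{face}. By integration, $e\mapsto\nu_e$ extends to a continuous affine map $\xi\mapsto\nu_\xi\in\mathcal P(\xi)$ on $F$, with $\norm{\nu_\xi-\pi(\xi)}\leq\eps$. Define
$$\psi(\xi)=\begin{cases}\{\nu_\xi\},&\xi\in F,\\ \overline{\{\nu\in\mathcal P(\xi):\norm{\nu-\pi(\xi)}<2\eps\}},&\xi\notin F.\end{cases}$$
The second formula defines a lower semicontinuous map on all of $K$, with non-empty values and convex graph, and its value at $\xi\in F$ contains $\nu_\xi$. Hence $\psi$ is lower semicontinuous, because $F$ is closed, and has convex graph, because $F$ is a face. Lazar's theorem applied to $\psi$ gives $\pi'$.
\end{proof}

Finally, we use Downarowicz's theorem on faces (\cite[Theorem 4.1]{D08}). Let $\Delta$ be a closed face of the simplex of invariant measures of a zero-dimensional system, and assume that $\Delta$ contains no periodic measure. Then there is an affine homeomorphism from $\Delta$ onto the simplex of a minimal Cantor system which takes each measure to an isomorphic one. (The Cantor system may be taken invertible, by passing to the natural extension.)

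\begin{proof}[Proof of Theorem \ref{main}]
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are trivial, and (2)$\Rightarrow$(3) is Lemma \ref{quantile}.

Assume (4). Since $\partial K$ is $\sigma$-compact, it is a union of compact sets $E_1,E_2,\dots$ on each of which $\Phi$ is continuous. Put $D_n=E_1\cup\cdots\cup E_n$ and $D_0=\varnothing$. Starting from any selection $\pi_0$, we shall construct selections $\pi_n$ such that
\begin{enumerate}
\item[(a)] $\pi_n(e)$ is in the class $\Phi(e)$ for each $e\in D_n$;
\item[(b)] $\pi_n=\pi_{n-1}$ on $D_{n-1}$;
\item[(c)] $\norm{\pi_n(\xi)-\pi_{n-1}(\xi)}\leq2^{-n}$ for each $\xi\in K$.
\end{enumerate}

Suppose that $\pi_{n-1}$ has been constructed. Let $U=E_n\setminus D_{n-1}$, which is open in $D_n$, and choose a continuous family $T_e\in\Phi(e)$ on $U$. With respect to a compatible metric on $K$, put
$$\eps(e)=\min\{2^{-n-1},\ \mathrm{dist}(e,D_{n-1})\}>0,\quad e\in U,$$
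where $\mathrm{dist}(e,\varnothing)=\infty$. By Lemma \ref{splice}, there is a continuous family of admissible sequences $\bA(e)$ with
$$\norm{\Law(T_e,\bA(e))-\pi_{n-1}(e)}<(\eps(e)/40)^2,\quad e\in U.$$
Replace each $A_{2j}(e)$ by $A_{2j}(e)[f_j(e)]$. The new sequences $\bA'(e)$ are still admissible, and they are continuous in $e$ by \eqref{adjust}. Put $\nu_e=\Law(T_e,\bA'(e))$. Then $\nu_e\in\mathcal P(e)$, and $\nu_e$ is in the class $\Phi(e)$ by \eqref{generating}. By Lemma \ref{correct},
$$\norm{\nu_e-\pi_{n-1}(e)}\leq\eps(e),\quad e\in U.$$
For $e\in D_{n-1}$, put $\nu_e=\pi_{n-1}(e)$. Since $\eps(e)\to0$ as $e$ approaches $D_{n-1}$, the map $e\mapsto\nu_e$ is continuous on $D_n$. Lemma \ref{extend} now gives a selection $\pi_n$ satisfying (a), (b), and (c).

By (c), the maps $\pi_n$ converge uniformly to a selection $\pi$, which is therefore an affine homeomorphism onto its image. Every $e\in\partial K$ lies in some $D_n$. So, by (a) and (b), $\pi(e)$ is in the class $\Phi(e)$, and in particular it is ergodic and aperiodic. By Lemma \ref{face}, $\pi(K)$ is a closed face of $\M$. Its extreme points are the measures $\pi(e)$, so it contains no periodic measure. Downarowicz's theorem gives (1).
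\end{proof}

\begin{cor}
Let $T\in\Erg$, and let $K$ be a simplex with $\sigma$-compact extreme boundary. There is a minimal Cantor system whose simplex of invariant measures is affinely homeomorphic to $K$, and all of whose ergodic measures are isomorphic to $T$.
\end{cor}

The zero-dimensional case of the next corollary is the realization theorem of \cite{DJLQ}.

\begin{cor}\label{pieces}
Let $\Phi$ be an assignment on $K$, and let $\partial K$ be the union of compact sets $E_1,E_2,\dots$. Assume that, on each $E_n$, the assignment is given by a continuous family of ergodic measures of a system $(X_n,T_n)$. Assume also that, for each $n$, either $E_n$ is zero-dimensional, or $X_n$ is zero-dimensional, or $(X_n,T_n)$ is minimal. Then $\Phi$ is realized by a minimal Cantor system.
\end{cor}

\begin{proof}
By Lemma \ref{quantile} and Proposition \ref{sbp}, $\Phi$ is piecewise continuous.
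\end{proof}

\section{The case that $\partial K$ is not $\sigma$-compact}

\subsection{Piecewise continuous assignments}

The first obstruction comes from Serafin's theorem that there is no universal zero-entropy system (\cite{Serafin}). We include a short argument for the form of it that is needed here.

\begin{thm}\label{sharp}
Let $K$ be a simplex such that $\partial K$ is not $\sigma$-compact. Then there is a piecewise continuous assignment on $K$ which is realized by no system.
\end{thm}

\begin{proof}
The space $\partial K$ is Polish. By Hurewicz's theorem (\cite[Theorem 7.10]{Kechris}), it has a closed subset $N$ homeomorphic to $\mathbb N^{\mathbb N}$. The set $\Erg_0$ of ergodic transformations of entropy zero is a dense $G_\delta$ in $\Aut$. It is therefore Polish, and so there is a continuous surjection $N\to\Erg_0$. Define $\Phi$ by this surjection on $N$, and as a fixed irrational rotation elsewhere. Since $\partial K\setminus N$ is an $F_\sigma$ in $\partial K$, this assignment is piecewise continuous.

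Suppose that $(X,T)$ realizes $\Phi$. Then all invariant measures of $(X,T)$ have entropy zero, and each element of $\Erg_0$ is isomorphic to one of them. Put $P=[0,1/2)$. For $h$ in a countable dense subset of $\mathrm C(X,\mathbb R)$, let $\mathcal C_h$ be the set of those $R\in\Aut$ for which there is an invariant probability measure $\lambda$ on $\{0,1\}^{\mathbb Z}\times X$ such that the first marginal of $\lambda$ is the distribution of $(1_P(R^n\omega))_n$, and
\begin{equation}\label{joined}
\int\abs{y_0-h(x)}\,d\lambda(y,x)\leq1/4.
\end{equation}
Each $\mathcal C_h$ is closed, by weak* compactness. These sets cover $\Erg_0$: given an isomorphism $\phi$ from $R$ to a measure on $X$, choose $h$ with $\norm{1_P-h\circ\phi}_{L^1}\leq1/4$, and let $\lambda$ be the joint distribution of $(1_P\circ R^n)_n$ and $\phi$.

By the Baire category theorem, some $\mathcal C_h$ has an interior point. By Halmos's conjugacy lemma, it contains a Bernoulli transformation. The first marginal of the corresponding $\lambda$ has completely positive entropy, while the second has entropy zero. Such systems are disjoint, so $\lambda$ is the product of its marginals. The integral in \eqref{joined} then equals $\frac12\int(\abs{h}+\abs{1-h})\,d\lambda\geq1/2$, a contradiction.
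\end{proof}

\subsection{The Poulsen simplex}

The argument of this subsection applies to any countable group $\Gamma$ acting by homeomorphisms on a compact metric space $(X,d)$. For invariant probability measures $\mu$ and $\nu$, put
$$\bar d(\mu,\nu)=\min_\lambda\int d(x,x')\,d\lambda(x,x'),$$
where $\lambda$ runs over the $\Gamma$-invariant joinings of $\mu$ and $\nu$. This is Ornstein's distance, in the form given in \cite{GNS}. It is symmetric, and positive when $\mu\neq\nu$. It is jointly lower semicontinuous for the weak* topology, since a limit of joinings is a joining of the limits.

\begin{thm}\label{poulsen}
Let $F$ be a closed face of the simplex of invariant measures of $(X,\Gamma)$. Assume that $F$ has more than one point, and that the ergodic measures are dense in $F$. Then there are $c>0$ and a set of continuum many ergodic measures in $F$ whose mutual $\bar d$-distances are greater than $c$. At most countably many of these measures are factors of any given measure-preserving action of $\Gamma$ on a standard probability space.
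\end{thm}

The proof uses iterated mixtures, in the manner of the constructions of non-standard filtrations (see \cite{Vershik}). Here the mixtures are supplied by the geometry of $F$. We need two lemmas.

\begin{lem}\label{decompose}
Let $\xi=\sum_ia_i\mu_i$ and $\xi'=\sum_jb_j\nu_j$ be finite convex combinations of ergodic measures. Then there are numbers $c_{ij}\geq0$, with $\sum_jc_{ij}=a_i$ and $\sum_ic_{ij}=b_j$, such that
$$\bar d(\xi,\xi')\geq\sum_{i,j}c_{ij}\,\bar d(\mu_i,\nu_j).$$
\end{lem}

\begin{proof}
One may assume that the $\mu_i$ are distinct, and choose disjoint invariant Borel sets $X_i$ carrying them. Choose sets $Y_j$ for the $\nu_j$ in the same way. Let $\lambda$ be an optimal joining, and put $c_{ij}=\lambda(X_i\times Y_j)$. The marginals of the restriction of $\lambda$ to $X_i\times Y_j$ are invariant, and they are absolutely continuous with respect to $\mu_i$ and $\nu_j$. By ergodicity, the restriction is $c_{ij}$ times a joining of $\mu_i$ and $\nu_j$.
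\end{proof}

For $k\geq2$ and $c>0$, call $\xi\in F$ a \emph{$(k,c)$-mixture} if it is the average of $k$ ergodic measures whose mutual $\bar d$-distances are greater than $c$.

\begin{lem}\label{spread}
With $F$ as in Theorem \ref{poulsen}, let $\xi$ be a $(k,c)$-mixture. Every neighbourhood $V$ of $\xi$ in $F$ contains infinitely many ergodic measures whose mutual $\bar d$-distances are greater than $c'=(1-1/k)c$.
\end{lem}

\begin{proof}
Write $\xi=\frac1k\sum_i\mu_i$. By Lemma \ref{decompose}, each ergodic $\nu$ satisfies
\begin{equation}\label{average}
\bar d(\xi,\nu)\geq\frac1k\sum_i\bar d(\mu_i,\nu).
\end{equation}
In particular, $\bar d(\xi,\mu_i)>c'$ for each $i$. By lower semicontinuity, one may shrink $V$ so that $\bar d(\nu,\mu_i)>c'$ for all $\nu\in V$ and all $i$. Using \eqref{average} again, we get $\bar d(\xi,\nu)>c'$ for every ergodic $\nu\in V$.

Suppose that ergodic measures $\nu_1,\dots,\nu_l\in V$ have been chosen. By lower semicontinuity, the points of $V$ at distance greater than $c'$ from all of them form a neighbourhood of $\xi$. This neighbourhood contains an ergodic measure, which we take as $\nu_{l+1}$.
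\end{proof}

\begin{proof}[Proof of Theorem \ref{poulsen}]
Fix a metric $\rho\leq1$ on $F$ which induces the weak* topology and has convex balls. Diameters, closures, and neighbourhoods will refer to $\rho$. Choose two distinct ergodic measures in $F$, and a number $c_0>0$ smaller than their $\bar d$-distance. Put
$$k_n=2^{n+1},\qquad c_{n+1}=(1-1/k_n)c_n,\qquad c=\inf_nc_n>0.$$
Let $Z_n$ be the set of midpoints of pairs of points of $F$ at $\rho$-distance at least $2^{-n+1}$. It is closed, and the points of $F$ outside $\bigcup_nZ_n$ are extreme.

For each binary word $s$ of length $n$, we shall construct a $(k_n,c_n)$-mixture $\xi_s$ and a convex open neighbourhood $V_s$ of $\xi_s$, of diameter at most $2^{-n}$, such that
\begin{enumerate}
\item $\overline{V_{si}}\subseteq V_s\setminus Z_n$ for $i=0,1$;
\item $\bar d(\mu,\nu)>c$ for all $\mu\in V_{s0}$ and $\nu\in V_{s1}$.
\end{enumerate}
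For the empty word, take the average of the two chosen measures, and the neighbourhood $F$.

Suppose that $\xi_s$ and $V_s$ are given. By Lemma \ref{spread}, $V_s$ contains $2k_{n+1}$ ergodic measures at mutual distances greater than $c_{n+1}$. Divide them into two equal groups, with averages $\xi_{s0},\xi_{s1}\in V_s$. By Lemma \ref{decompose}, $\bar d(\xi_{s0},\xi_{s1})>c_{n+1}\geq c$.

If $\xi_{si}$ is the midpoint of two invariant measures, then both are convex combinations of the members of the $i$th group, by uniqueness of the ergodic decomposition. Both therefore lie in $V_s$, which has diameter at most $2^{-n}$. So $\xi_{si}\notin Z_n$. Since $Z_n$ is closed and $\bar d$ is lower semicontinuous, sufficiently small balls $V_{si}$ around $\xi_{si}$ satisfy (1) and (2).

By (1), the neighbourhoods along each infinite binary sequence intersect in a single point, and this point belongs to no $Z_n$. It is extreme in the face $F$, and hence ergodic. By (2), distinct sequences give measures at $\bar d$-distance greater than $c$.

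Finally, let $\phi$ and $\phi'$ be equivariant measurable maps to $X$ from an action on a standard probability space $(Y,\theta)$. Their joint distribution is a joining, so
$$\bar d(\phi_*\theta,\phi'_*\theta)\leq\int d(\phi(y),\phi'(y))\,d\theta(y).$$
The right-hand side is a separable metric on the measurable maps $Y\to X$. So at most countably many of our measures are of the form $\phi_*\theta$.
\end{proof}

\begin{cor}\label{poulsen-cor}
If the simplex of invariant measures of $(X,\Gamma)$ has the Poulsen simplex as a closed face, then there are continuum many pairwise non-isomorphic ergodic measures. Consequently, no system realizes an assignment on the Poulsen simplex which takes fewer than continuum many values, or whose values are all Bernoulli.
\end{cor}

\begin{proof}
Each isomorphism class contains at most countably many of the measures given by Theorem \ref{poulsen}. For the last assertion, note that every Bernoulli shift is a factor of the Bernoulli shift with base $(\Omega,m)$.
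\end{proof}

\begin{rem}
Theorems \ref{main} and \ref{sharp} show that piecewise continuity characterizes the assignments of minimal Cantor systems precisely on the simplexes with $\sigma$-compact boundary. We do not obtain a characterization on the remaining simplexes, and we do not determine exactly which of them carry a realizable constant assignment. Nor do we decide whether the assignment of every aperiodic system on a space of positive dimension has a zero-dimensional realization.
\end{rem}

\end{document}
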